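\documentclass{amsproc}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}

\newtheorem{trm}{Theorem}
\newtheorem{lem}[trm]{Lemma}
\newtheorem{prop}[trm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\z}{\mathcal{Z}}
\newcommand{\GEN}[1]{\langle #1 \rangle}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{Group rings with Lie solvable sets of symmetric and anti-symmetric elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be any field and let $G$ be any group with an involution, extended linearly to $FG$. We determine when the symmetric elements of $FG$ are Lie solvable, and when the anti-symmetric elements are. Characteristic $2$ is included, and there the answer involves the non-solvable group $S_5$. For $G$ locally finite and $F$ infinite of characteristic different from $2$, we also determine when the unitary units and when the symmetric units are solvable.
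\end{abstract}

\maketitle

\section{Introduction}

An involution $*$ of a ring $\Lambda$ singles out the symmetric elements $\Lambda^+=\{x:x^*=x\}$ and the anti-symmetric elements $\Lambda^-=\{x:x^*=-x\}$. By a theorem of Amitsur \cite{A2}, a polynomial identity on either set forces a polynomial identity on $\Lambda$. The original identity need not hold on $\Lambda$, so one would like to know exactly when $\Lambda^+$ or $\Lambda^-$ satisfies a prescribed identity.

This question has a long history for the group algebra $FG$ over a field of characteristic $p\ge0$, with the involution induced by an involution of $G$. The basic example is the classical involution $g^*=g\inv$. Passi, Passman and Sehgal \cite{PPS} determined when $FG$ itself is Lie nilpotent or Lie solvable. For $p\ne2$ and the classical involution, the Lie nilpotence of $FG^+$ and $FG^-$ was settled in \cite{GS1,L,GS2}. For arbitrary group involutions, the Lie nilpotence of $FG^+$ was settled in \cite{GPS,LSS2}, and the commutativity of $FG^+$ and $FG^-$ in \cite{JR,BJPR}.

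Lie solvability has resisted a similar treatment. Lee, Sehgal and Spinelli \cite{LSS1} considered the classical involution, with $p\neq2$ and $G$ without $2$-elements. They showed that Lie solvability passes from $FG^+$ or $FG^-$ to $FG$ if $G$ is non-torsion or has finitely many $p$-elements, and they treated the other groups under further restrictions. For $FG^-$ these restrictions were later removed, still for groups without $2$-elements (\cite[Lemma 8]{LSS3}; see \cite[Proposition 4]{Ba}). The Lie metabelian case was studied in \cite{LR,CLS,Ba}, again without $2$-elements. Broche, del R\'{\i}o and Ruiz \cite{BRR} allowed arbitrary groups, and listed those with $FG^+$ Lie metabelian for the classical involution in characteristic $0$.

Here we solve the Lie solvability problem with no restriction on the field, the group or the group involution. By convention, a $p$-group is trivial when $p=0$.

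\begin{trm}\label{Odd}
Let $F$ be a field of characteristic $p\ne2$ and let $G$ be a group with an involution $*$. Then $FG^+$ is Lie solvable if and only if $G$ has a finite normal $*$-invariant $p$-subgroup $N$ such that $H=G/N$ satisfies one of the following conditions:
\begin{enumerate}
\item $H$ is abelian.
\item $H$ has an abelian subgroup $B$ of index $2$ and an element $t$ such that $b^*=t\inv bt$ for all $b\in B$.
\item The center of $H$ has index $4$, and $*$ is the identity on it.
\end{enumerate}
Moreover, $FG^-$ is Lie solvable if and only if $N$ can be chosen so that $H$ satisfies \textup{(1)}, or satisfies \textup{(2)} with $t^*=t$.
\end{trm}

In characteristic $2$ we have $FG^+=FG^-$, and the answer is quite different.

\begin{trm}\label{Even}
Let $F$ be a field of characteristic $2$ and let $G$ be a group with an involution $*$. Then $FG^+$ is Lie solvable if and only if $G$ has a finite normal $*$-invariant $2$-subgroup $N$ such that $H=G/N$ satisfies one of the following conditions:
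\begin{enumerate}
\item $H$ has an abelian subgroup of index at most $2$.
\item $H$ has an abelian normal subgroup $B$ of index $4$ and an element $t=t^*$ such that $b^*=t\inv bt$ for all $b\in B$, and $th^*h\notin B$ for all $h\in H$.
\item $H$ embeds, as a group with involution, in $S\times C$, where $S$ is $S_5$ or $S_3\wr C_2$, the group $C$ is abelian, and $(s,c)^*=(s\inv,c)$.
\end{enumerate}
\end{trm}

The two theorems also settle the problem over every commutative coefficient ring (see Section~\ref{Prel}). For the classical involution, the groups $H$ of Theorem~\ref{Odd} are those of \cite{BRR}. The non-abelian ones all contain elements of order $2$, so the conclusion of \cite{LSS1} holds for $FG^+$ without any restriction on the $p$-elements. For the same involution, condition (2) of Theorem~\ref{Even} says that $B$ is inverted by an element of order $2$ outside $B$.

Our last result concerns units. Lee and Spinelli \cite{LS} determined when the symmetric units are solvable, for the classical involution and under restrictions on $G$. Unitary groups that are both solvable and bounded Engel were studied in \cite{LSS3}.

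\begin{trm}\label{Units}
Let $F$ be an infinite field of characteristic $p\ne2$ and let $G$ be a locally finite group with an involution $*$.
\begin{enumerate}
\item The unitary group $\{u\in FG:uu^*=u^*u=1\}$ is solvable if and only if $FG^-$ is Lie solvable.
\item The symmetric units of $FG$ satisfy a solvability identity if and only if $F[G/N]^+$ is commutative for some finite normal $*$-invariant $p$-subgroup $N$. In that case they generate a solvable group.
\end{enumerate}
\end{trm}

The groups $G/N$ occurring in (2) are listed in \cite{JR}.

The main obstacle is that the radical of $FG$ need not be nilpotent, so the irreducible representations of $G$ do not detect Lie solvability. We overcome it by showing that either $FG$ is Lie solvable, or it has the same multilinear $*$-identities as a full matrix algebra over the group algebra of the FC-center (Proposition~\ref{Model}). This larger algebra has enough irreducible representations. The proposition is an application of Passman's $\Delta$-method \cite{P}, and its first part extends a device used for central subgroups in \cite{GS1} and \cite[Theorem 1]{Ba}. The classification of finite simple groups enters only in Theorem~\ref{Even}, through \cite{HM}.

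\section{Preliminaries and notation}\label{Prel}

We write $\z(G)$ for the center of $G$, $G'$ for its derived subgroup, $g^h=h\inv gh$ and $(g,h)=g\inv h\inv gh$. For $G$ finite, $O_p(G)$ is its largest normal $p$-subgroup. Put $[x,y]=xy-yx$, $\delta_0(x_1)=x_1$ and
$$\delta_{d+1}(x_1,\dots,x_{2^{d+1}})=[\delta_d(x_1,\dots,x_{2^d}),\delta_d(x_{2^d+1},\dots,x_{2^{d+1}})].$$
A subset of a ring is \emph{Lie solvable} if some $\delta_d$ vanishes on it, and \emph{Lie metabelian} if $\delta_2$ does.

Let $\Lambda$ be an $F$-algebra with an $F$-linear involution, let $\eps=\pm1$, and put $T^\eps(\Lambda)=\{x+\eps x^*:x\in\Lambda\}$. If $x,y\in\Lambda^\eps$, then $[x,y]=xy-(xy)^*\in T^-(\Lambda)$. Also $T^\eps(\Lambda)\subseteq\Lambda^\eps$, with equality if $p\neq2$. So in every characteristic $\Lambda^\eps$ is Lie solvable if and only if $\Lambda$ satisfies, for some $d$, the multilinear $*$-identity
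\begin{equation}\label{Identity}
\delta_d(x_1+\eps x_1^*,\dots,x_{2^d}+\eps x_{2^d}^*)=0 .
\end{equation}
This property passes to $*$-invariant subalgebras, to quotients by $*$-invariant ideals, and to tensor products with commutative algebras on which $*$ is trivial. It also lifts modulo nilpotent $*$-invariant ideals. If $N$ is a finite normal $*$-invariant $p$-subgroup of $G$, the kernel of $FG\to F[G/N]$ is nilpotent. Hence we may always replace $G$ by $G/N$. We may also extend scalars, and \emph{until Section~\ref{SecUnits} we assume that $F$ is algebraically closed}.

Let $R$ be a commutative ring of characteristic $m$. Then $RG^+$ is Lie solvable if and only if the set $\{g+g^*:g\in G\}\cup\{g\in G:g=g^*\}$ is, and $RG^-$ is Lie solvable if and only if $\{g-g^*:g\in G\}$ is. These sets lie in $(\Z/m\Z)G$. Thus $RG^\eps$ is Lie solvable if and only if $\mathbb{Q}G^\eps$ is, when $m=0$. When $m>0$, it is Lie solvable if and only if $\mathbb{F}_pG^\eps$ is for every prime $p$ dividing $m$.

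We rely on the following known results.

\begin{trm}\label{Known}
\begin{enumerate}
\item \cite{A2} If $\Lambda^+$ or $\Lambda^-$ satisfies a polynomial identity, then so does $\Lambda$.
\item \cite[Chapter 5]{P} If $FG$ satisfies a polynomial identity, then $G$ has a subgroup of finite index whose derived subgroup is a finite $p$-group.
\item \cite{PPS} $FG$ is Lie solvable if and only if either $G'$ is a finite $p$-group, or $p=2$ and $G$ has a subgroup of index $2$ whose derived subgroup is a finite $2$-group.
\item \textup{(\cite{A1}, \cite[Theorem 12.11]{I})} A finite non-abelian group whose irreducible complex characters have degree at most $2$ has an abelian subgroup of index $2$ or has center of index $8$.
\item \cite{HM} A finite non-abelian simple group with an absolutely irreducible representation of degree $2$ or $4$ in characteristic $2$ is $A_6$, $A_7$ or of Lie type in characteristic $2$.
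\end{enumerate}
\end{trm}

For an abelian group $B$ put $\widehat B=\Hom(B,F^\times)$. Characters of subgroups extend to $B$, and the common kernel of all $\lambda\in\widehat B$ is the group of $p$-elements of $B$. The characters that are trivial on a finite subgroup $D$ form a subgroup whose index is the $p'$-part of $|D|$.

\emph{Irreducible modules are always finite-dimensional.} An irreducible $\Lambda$-module $V$ is \emph{self-dual} if its annihilator is $*$-invariant. Equivalently, $V$ has a non-degenerate bilinear form with $\GEN{xu,v}=\GEN{u,x^*v}$ for all $x\in\Lambda$. This form is unique up to a scalar, and it is symmetric or alternating. We call $V$ \emph{symplectic} if the form is alternating, and \emph{orthogonal} otherwise. The next lemma is elementary; for $p\ne2$ compare \cite{LSS1}.

\begin{lem}\label{Degrees}
Suppose that $\Lambda^\eps$ is Lie solvable, and let $V$ be an irreducible $\Lambda$-module of dimension $m>1$.
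\begin{enumerate}
\item If $p\ne2$, then $m=2$ and $V$ is self-dual. If also $\eps=-1$, then $V$ is orthogonal.
\item If $p=2$, then either $m=2$, or $m=4$ and $V$ is symplectic.
\end{enumerate}
\end{lem}

\begin{proof}
The elements $e_{ij}-e_{ji}$, with $1\le i<j\le3$, span a perfect Lie algebra, and $\mathfrak{sl}_2(F)$ is perfect if $p\ne2$. So $M_k(F)$ can be Lie solvable only if $k=1$ or $k=p=2$.

Let $I$ be the kernel of the surjection $\rho:\Lambda\to\End_F(V)$. If $I\ne I^*$, then $\rho(I^*)=\End_F(V)$, and $\rho(x+\eps x^*)=\rho(x)$ for $x\in I^*$. So $\End_F(V)$ is Lie solvable, and $m=p=2$.

Otherwise $M_m(F)$ satisfies \eqref{Identity} for the induced involution. In the orthogonal case this involution is the transposition $\top$ in a suitable basis. Then $e_{ij}-e_{ji}=[e_{ii},e_{ij}+e_{ji}]$ is both anti-symmetric and a bracket of symmetric elements, so $m=2$. In the symplectic case $m=2k$, and in a suitable basis $T^\eps(M_m(F))$ contains $\operatorname{diag}(a,\eps a^\top)$ for all $a\in M_k(F)$. So $k=1$ or $k=p=2$. Finally, if $k=1$ and $p\ne2$, the anti-symmetric elements form $\mathfrak{sl}_2(F)$, which excludes $\eps=-1$.
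\end{proof}

\begin{lem}\label{Restriction}
Let $K$ be a group whose center has finite index, let $L\le K$, and let $W$ be an irreducible $FL$-module. Then $W$ extends to $L\z(K)$, and it is a composition factor of the restriction of some irreducible $FK$-module $V$. If $L$ is normal, then $\dim V$ is divisible by $\dim W$ times the number of $K$-conjugates of $W$.
\end{lem}

\begin{proof}
The group $L\cap\z(K)$ acts on $W$ by a character. Extending this character to $\z(K)$ extends $W$ to $L\z(K)$. Induce to $K$ and take a suitable composition factor. The last statement is Clifford's theorem.
\end{proof}

In particular, if $L$ is finite, an element of $L$ that acts trivially on all irreducible $FK$-modules lies in $O_p(L)$.

\section{Sufficiency condition}\label{Suff}

We may assume that $N=1$. Condition (1) of either theorem makes $FG$ Lie solvable, by Theorem~\ref{Known}(3).

Consider condition (2) of either theorem. Put $m=[G:B]$ and $z=t^*t\inv$. Then $z\in B$: for $m=2$ this holds because $*$ preserves $B$ and its complement, and for $m=4$ we have $z=1$. Let $\pi:FG\to FB$ be the projection that kills $G\setminus B$, and put
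$$\GEN{u,v}=\pi(tu^*v)\qquad(u,v\in FG).$$
Since $tb^*=bt$ for $b\in B$, this is a bilinear form on the free right $FB$-module $FG$, and $\GEN{xu,v}=\GEN{u,x^*v}$. Its Gram matrix $\Phi$ on a transversal of $B$ is monomial, with non-zero entries in $B$. The anti-automorphism $x\mapsto tx^*t\inv$ commutes with $\pi$ and fixes $FB$ pointwise. Applying it to $tv^*u$ gives $\GEN{v,u}=\GEN{u,v}z$, and hence $z^2=1$. So left multiplication embeds $FG$ in $M_m(FB)$, and there
\begin{equation}\label{Adjoint}
x^*=\Phi\inv x^\top\Phi,\qquad \Phi^\top=z\Phi .
\end{equation}

Let $p\neq2$ and $m=2$. The ring $FB$ is the product of two rings (one possibly zero), in which $z=1$ and $z=-1$ respectively. If $x^*=\eps x$, then $(\Phi x)^\top=\eps z\Phi x$. So over the factor where $\eps z=-1$, all such $x$ are scalar multiples of $\Phi\inv(e_{12}-e_{21})$, and they commute. Thus the anti-symmetric elements commute over the first factor, and the symmetric elements commute over the second. It follows that $FG^+$ is Lie metabelian, and that $FG^-$ is commutative if $t^*=t$.

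Condition (3) of Theorem~\ref{Odd} is covered by the next lemma, whose last statement will be used in Section~\ref{Nec}.

\begin{lem}\label{Index4}
Suppose that $p\ne2$, that $Z=\z(G)$ has index $4$, and that $*$ is the identity on $Z$. Then $FG^+$ is Lie metabelian. If $FG^-$ is Lie solvable, then $G$ satisfies condition \textup{(2)} of Theorem~\ref{Odd} with $t=1$.
\end{lem}

\begin{proof}
If some $g\notin Z$ is symmetric, condition (2) holds with $B=\GEN{Z,g}$ and $t=1$, and we are done. Assume that there is no such element. Then $gg^*\in Z$, and so $g^*\in gZ$, for all $g$. Write $G=\GEN{Z,x,y}$, $c=(x,y)$, $x^*=xu$ and $y^*=yv$. Then $(xy)^*=xy\,cuv$, and $c,u,v,cuv$ are central elements of order $2$.

Let $e$ be a primitive idempotent of $F\GEN{c,u,v}$. If $ce=e$, then $FGe$ is commutative. If $ce=-e$, then $FGe$ has the $FZe$-basis $e,xe,ye,xye$. Each of the last three elements is symmetric or anti-symmetric, and an odd number of them are anti-symmetric. If this number is $1$, the anti-symmetric elements of $FGe$ commute. If it is $3$, the symmetric elements are central. So $FG^+$ is Lie metabelian.

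As none of $c,u,v,cuv$ is $1$, there is an $e$ with $ce=ue=ve=-e$. Then $xe,ye,xye$ are anti-symmetric, pairwise anticommuting units of $FGe$. Their $FZe$-span is a non-zero perfect Lie algebra, so $FG^-$ is not Lie solvable.
\end{proof}

Now let $p=2$. We first check that $M_4(F)^+$ is Lie solvable for a symplectic involution. Such an involution is the tensor square of the symplectic involution $a\mapsto a+\tr(a)$ of $M_2(F)$. Hence
$$a\otimes b+(a\otimes b)^*=\tr(b)\,a\otimes1+\tr(a)\,1\otimes b+\tr(a)\tr(b).$$
So $T^+(M_4(F))\subseteq M_2(F)\otimes1+1\otimes M_2(F)$, and this is a sum of two commuting solvable Lie algebras.

Under condition (2) of Theorem~\ref{Even}, the monomial matrix $\Phi$ is symmetric and has zero diagonal. After changing the transversal, its entries are $0$ and $1$. By \eqref{Adjoint}, $FG$ is a $*$-invariant subalgebra of $M_4(F)\otimes FB$, with a symplectic involution on the first factor and the identity on the second. So $FG^+$ is Lie solvable.

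Under condition (3) we have $FG\subseteq FS\otimes FC$, so it suffices to treat $FS$ with the classical involution. Both groups $S$ have three irreducible modules, of dimensions $1,4,4$. These are self-dual because every element of $S$ is conjugate to its inverse. Those of dimension $4$ are symplectic by Fong's argument: the vectors with $\GEN{v,v}=0$ form a submodule of codimension at most $1$. So $FS$ modulo its radical satisfies \eqref{Identity} for some $d$, and $FS^+$ is Lie solvable.

\section{Necessary condition}\label{Nec}

Throughout this section $FG^\eps$ is Lie solvable. By Theorem~\ref{Known}(1) and (2), $G$ has a subgroup of finite index whose derived subgroup is a finite $p$-group. We can take this subgroup normal and $*$-invariant. Passing to the quotient by its derived subgroup, we assume that $G$ has an abelian subgroup of finite index.

Let $\Delta=\{g\in G:[G:C_G(g)]<\infty\}$ be the FC-center, and put $n=[G:\Delta]$. The abelian subgroup lies in $\Delta$, so $\z(\Delta)$ has finite index in $G$. By Schur's theorem $\Delta'$ is finite. The FC-center of $G/O_p(\Delta')$ is $\Delta/O_p(\Delta')$, so we may also assume that
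$$O_p(\Delta')=1.$$

\bigskip
\noindent\textbf{4.1} \underline{A matrix algebra with the same identities}
\medskip

Call $*$ \emph{almost inner} if there is $t_0\in G$ such that $a^*=a^{t_0}$ for all $a$ in some subgroup of finite index. In that case, fix $t_0$ and choose such a subgroup $A$ that is normal in $G$ and contained in $\z(\Delta)$. Otherwise put $A=\z(\Delta)$. In both cases $A$ is $*$-invariant, and $a^c$ is well defined for $a\in A$ and $c\in G/\Delta$.

Let $E$ be the endomorphism algebra of the right $F\Delta$-module $FG$. Then $E\cong M_n(F\Delta)$, and $FG\subseteq E$ by left multiplication. For $c\in G/\Delta$, let $e_c\in E$ be the projection onto the span of the coset $c$. The elements $e_cg$, with $g\in G$, form an $F$-basis of $E$, and $ge_c=e_{gc}g$. Right multiplication by $a\in A$ is a central element $r(a)$ of $E$. This makes $E$ a free $FA$-module, and
\begin{equation}\label{Diagonal}
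a=\sum_{c\in G/\Delta}r(a^c)e_c\qquad(a\in A).
\end{equation}

\begin{prop}\label{Model}
\begin{enumerate}
\item If $*$ is not almost inner, then every multilinear polynomial that vanishes on $T^\eps(FG)$ vanishes on $FG$.
\item If $*$ is almost inner, then it extends to an involution of $E$ with $e_c^*=e_{c'}$, where $c'=(c^*)\inv t_0\inv$. The algebras $FG$ and $E$ satisfy the same multilinear $*$-identities.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\gamma_1,\dots,\gamma_k$ be automorphisms of $A$, no two of which agree on a subgroup of finite index. We claim that, for $m_1,\dots,m_k\in E$,
\begin{equation}\label{Independence}
\sum_i r(\gamma_i(a))m_i=0\ \text{ for all }a\in A\quad\Longrightarrow\quad m_1=\dots=m_k=0.
\end{equation}
Taking coordinates in an $FA$-basis, we may suppose that $m_i\in FA$. Let $u$ lie in the support of some $m_i$. For each $a$ there are $j\ne i$ and $v$ in the support of $m_j$ with $\gamma_i(a)u=\gamma_j(a)v$. For fixed $j$ and $v$, the solutions $a$, if any, form a coset of a subgroup of infinite index. By B.~H.~Neumann's lemma, finitely many such cosets cannot cover $A$. This proves the claim. It applies to the $n$ automorphisms $a\mapsto a^c$, because an element that centralizes a subgroup of finite index lies in $\Delta$.

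(1) Here the claim applies to the $2n$ automorphisms $a\mapsto a^c$ and $a\mapsto(a^*)^c$. Let $\phi:E\to E$ be an $FA$-linear map that vanishes on $T^\eps(FG)$. For $g\in G$ and $a\in A$, \eqref{Diagonal} gives
$$0=\phi(ag+\eps g^*a^*)=\sum_c r(a^c)\phi(e_cg)+\eps\sum_c r((a^*)^c)\phi(g^*e_c).$$
By \eqref{Independence}, $\phi(e_cg)=0$ for all $c$ and $g$, so $\phi=0$. Apply this to the variables of the polynomial one at a time.

(2) The equality $a^{**}=a$ shows that $t_0^*t_0\inv$ centralizes $A$, so it lies in $\Delta$. Hence $c''=c$. Also $(gc)'=(g^*)\inv c'$. These two relations show that $e_cg\mapsto g^*e_{c'}$ defines an involution of $E$ extending $*$.

For $x\in c$ we have $r(a)e_c=e_c\,xax\inv$. Put $y=(x^*)\inv t_0\inv\in c'$. Then $(xax\inv)^*=yay\inv$, and so $(r(a)e_c)^*=r(a)e_{c'}$. Summing over $c$ gives $r(a)^*=r(a)$. Therefore a multilinear $*$-polynomial is $FA$-linear on $E$ in each variable. If an $FA$-linear map $\phi:E\to E$ vanishes on $FG$, then $0=\phi(ag)=\sum_cr(a^c)\phi(e_cg)$, so $\phi=0$ by \eqref{Independence}. Again we apply this to one variable at a time.
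\end{proof}

If $*$ is not almost inner, then $FG$ is Lie solvable. By Theorem~\ref{Known}(3), condition (1) of the relevant theorem holds modulo a finite normal $p$-subgroup $N$, which we may replace by $NN^*$. So \emph{from now on $*$ is almost inner}, and $E^\eps$ is Lie solvable.

For each irreducible $F\Delta$-module $W$, the $E$-module $FG\otimes_{F\Delta}W\cong W^n$ is irreducible. Lemma~\ref{Degrees} gives
\begin{equation}\label{Bound}
n\dim W\ \text{ divides $2$ if $p\neq2$, and divides $4$ if $p=2$.}
\end{equation}
Note that if $n=1$, then $E=FG$ and $*$ is the identity on $A$.

Let $B$ be an abelian normal $*$-invariant subgroup of finite index in $G$, so that $B\le\Delta$. If $D$ is a finite $p$-subgroup of $B$, the conjugates of $D$ and $D^*$ generate a finite normal $*$-invariant $p$-subgroup of $B$. Passing to the quotient by it is called \emph{factoring out} $D$. For $t\in\Delta t_0$ put
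$$N_t=\{b\inv tb^*t\inv:b\in B\},\qquad X_t=\{\lambda\in\widehat B:\lambda(N_t)=1\}.$$
These depend only on the coset $Bt$. The group $N_t$ is finite, because it is the image of a homomorphism that is trivial on $A\cap B$. So $X_t$ has finite index, not divisible by $p$. If $X_t=\widehat B$, then $N_t$ is a $p$-group, and after factoring it out we have $b^*=b^t$ for all $b\in B$.

Call $\lambda\in\widehat B$ \emph{regular} if its stabilizer in $\Delta$ is $B$. Let $V_\lambda=FG\otimes_{FB}F_\lambda$ be the induced module, regarded as an $E$-module. We abbreviate $g\otimes1$ to $g$, and extend $\lambda$ by zero outside $B$.

\begin{lem}\label{Induced}
Let $\lambda$ be regular. Then $V_\lambda$ is an irreducible $E$-module of dimension $[G:B]$. It is self-dual if and only if $\lambda\in X_t$ for some $t\in\Delta t_0$, and then its form is given by
$$\GEN{g,h}=\lambda(tg^*h)\qquad(g,h\in G).$$
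If this form is symmetric, then $t^*t\inv\in B$ and $\lambda(t^*t\inv)=1$.
\end{lem}

\begin{proof}
The module induced from $\lambda$ to $\Delta$ is irreducible, which gives the first statement.

Suppose that $V_\lambda$ is self-dual, and choose $t\in G$ with $\GEN{1,t\inv}\ne0$. Since $e_1^*=e_{t_0\inv\Delta}$, we have $t\in\Delta t_0$. For $b\in B$,
$$\lambda(b)\GEN{1,t\inv}=\GEN{1,b^*t\inv}=\lambda(tb^*t\inv)\GEN{1,t\inv},$$
so $\lambda\in X_t$.

Conversely, if $\lambda\in X_t$, the formula in the statement is well defined on $V_\lambda$, and its Gram matrix is monomial. The adjoint of $g\in G$ is $g^*$. The adjoint of $e_c$ is $e_{c'}$, because $\GEN{g,h}\ne0$ implies $h\Delta=(g\Delta)'$. The last statement follows by comparing $\GEN{1,t\inv}=1$ with $\GEN{t\inv,1}=\lambda(t(t^*)\inv)$.
\end{proof}

\medskip
\noindent\textbf{4.2} \underline{Characteristic different from $2$}
\medskip

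In this subsection $p\ne2$ and $G$ is non-abelian.

\begin{lem}\label{Sylow}
If $p>2$ and $K$ is a finite group whose irreducible modules have dimension at most $2$, then $p$ does not divide $[K:O_p(K)]$.
\end{lem}

\begin{proof}
Let $V$ be irreducible of dimension $2$. The endomorphisms of $V$ of trace zero form a module of dimension $3$. It is reducible, and it is isomorphic to its dual through the trace form. So it contains an invariant line $Fu$. The kernel of $u$ is a submodule of $V$, so $u$ is invertible and has two distinct eigenvalues. As $K$ permutes the two eigenlines, its $p$-elements act trivially on $V$. They also act trivially on modules of dimension $1$, so they lie in $O_p(K)$.
\end{proof}

\begin{lem}\label{Index2}
$G$ has an abelian subgroup of index $2$.
\end{lem}

\begin{proof}
If $n=2$, the irreducible $F\Delta$-modules have dimension $1$ by \eqref{Bound}. Then $\Delta'=O_p(\Delta')=1$ by Lemma~\ref{Restriction}, and $\Delta$ is the required subgroup.

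So let $n=1$, and put $Z=\z(G)$. Write $G=KZ$ with $K$ finitely generated, and take a torsion-free subgroup $L$ of finite index in $K\cap Z$. By Lemma~\ref{Restriction}, the irreducible modules of the finite group $K/L$ have dimension at most $2$. Let $L_1/L=O_p(K/L)$. As $L\cap G'=1$, we have $L_1\cap G'\le O_p(G')=1$. So two elements of $K$ commute if and only if their images in $K/L_1$ do. By Lemma~\ref{Sylow}, the order of $K/L_1$ is not divisible by $p$, so its complex character degrees are at most $2$. Hence Theorem~\ref{Known}(4) applies to $K/L_1$, and its conclusion holds also for $K$ and for $G$.

Suppose that $G$ has no abelian subgroup of index $2$. Then $G/Z$ has order $8$ and has no element of order $4$. Write $G=\GEN{Z,x_1,x_2,x_3}$, and put $c_1=(x_2,x_3)$, $c_2=(x_1,x_3)$ and $c_3=(x_1,x_2)$. These elements are central and $c_i^2=1$. Every non-empty product of distinct $c_i$ is the commutator of two elements that are independent modulo $Z$, so it is not $1$. Thus there are $\lambda_1,\lambda_2,\lambda_3\in\widehat Z$ with $\lambda_i(c_i)=-1$ and $\lambda_i(c_j)=1$ for $j\ne i$.

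For $\emptyset\ne I\subseteq\{1,2,3\}$ put $x_I=\prod_{i\in I}x_i$ and $\lambda_I=\prod_{i\in I}\lambda_i$. An irreducible module on which $Z$ acts by $\lambda_I$ has dimension $2$, so it is self-dual. The elements of $G$ that act on it as scalars are those of $\GEN{Z,x_I}$. By self-duality, $x_I^*$ acts as the same scalar as $x_I$. Hence $q_I=x_I\inv x_I^*$ lies in $Z$, and $\lambda_I(q_I)=1$. Since $*$ reverses products,
$$q_I=\prod_{i\in I}q_{\{i\}}\prod_{i,j\in I,\ i<j}(x_i,x_j).$$
Put $a_{ij}=\lambda_i(q_{\{j\}})$. The sets $I$ with one element give $a_{ii}=1$, and those with two elements give $a_{ij}a_{ji}=1$. Then $I=\{1,2,3\}$ gives $1=\lambda_I(c_1c_2c_3)=-1$, a contradiction.
\end{proof}

We can now finish the proof of Theorem~\ref{Odd}. Put $Z=\z(G)$.

\emph{Case 1: $[G:Z]=4$.} Here $n=1$, and $G'=\GEN c$ is central of order $2$. If $\lambda\in\widehat Z$ and $\lambda(c)=-1$, an irreducible module on which $Z$ acts by $\lambda$ has dimension $2$. It is self-dual, so $\lambda(z^*)=\lambda(z)$ for all $z\in Z$. These characters generate $\widehat Z$, so the finite group $\{z\inv z^*:z\in Z\}$ is a $p$-group. After factoring it out, condition (3) holds. If $\eps=-1$, Lemma~\ref{Index4} then gives condition (2) with $t=1$.

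\emph{Case 2: $[G:Z]>4$.} Two different abelian subgroups of index $2$ would intersect in a central subgroup of index $4$. So the subgroup $B$ given by Lemma~\ref{Index2} is unique, and hence $*$-invariant. By Lemmas~\ref{Degrees} and~\ref{Induced}, every regular character lies in some $X_t$.

If $n=2$, then $B=\Delta$ and all characters are regular, so $X_{t_0}=\widehat B$. If $n=1$, take $x\notin B$. The non-regular characters form the subgroup $Y$ of characters that are trivial on $G'$. The homomorphism $b\mapsto(b,x)$ shows that $G'\cong B/Z$. This group is abelian and $O_p(G')=1$, so $[\widehat B:Y]=|G'|>2$. Now $\widehat B=Y\cup X_1\cup X_x$. If a group is the union of three proper subgroups, all three have index $2$. So $X_1$ or $X_x$ equals $\widehat B$.

In either case $X_t=\widehat B$ for some $t$, and factoring out $N_t$ gives condition (2). Suppose that $\eps=-1$. Then $V_\lambda$ is orthogonal for every regular $\lambda$, so $\lambda(t^*t\inv)=1$ by Lemma~\ref{Induced}. The regular characters generate $\widehat B$, so $t^*t\inv$ is a $p$-element of $B$. Factoring it out together with $N_t$ gives condition (2) with $t^*=t$. This proves Theorem~\ref{Odd}.

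\bigskip
\noindent\textbf{4.3} \underline{Characteristic $2$}
\medskip

In this subsection $p=2$. The dihedral group $D_8$ of order $8$ acts on $\mathbb{F}_3^2$ by signed permutations of the coordinates.

\begin{lem}\label{Orbits}
Let a finite group $P$ act faithfully on a finite abelian group $M$ of odd order, with all orbit lengths dividing $4$. Then either $P$ has a regular orbit, or $P\cong D_8$ and $M\cong C_M(P)\oplus\mathbb{F}_3^2$ as a $P$-module.
\end{lem}

\begin{proof}
Suppose that $P$ induces $A_4$ or $S_4$ on an orbit $\{m_1,\dots,m_4\}$. Then the three elements
$$m_1+m_2-m_3-m_4,\qquad m_1-m_2+m_3-m_4,\qquad m_1-m_2-m_3+m_4$$
and their negatives form an orbit. The sum and the difference of any two of the three have the form $2(m_i-m_j)\ne0$. So this orbit splits into three blocks $\{\pm m\}$, which is impossible. Therefore $P$ induces a subgroup of $D_8$ on each orbit. In particular $P$ is a $2$-group, and $P'$ is central of exponent at most $2$.

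If $P$ is abelian, write the socle of $M$, on which $P$ acts faithfully, as a direct sum of irreducible modules. An element with non-zero component in every summand has a regular orbit.

Otherwise take $1\ne z\in P'$. Then $M^-=\{m:zm=-m\}$ is a non-zero direct summand of the $P$-module $M$. Let $0\ne v\in M^-$. The group induced on the orbit of $v$ is non-abelian. So the orbit is $\{\pm v,\pm w\}$, and $P$ induces all signed permutations on it. It follows that $M_0=\GEN{v,w}=\GEN v\oplus\GEN w$. If $v$ had order greater than $3$, the orbit of $v+2w$ would have length $8$. So $M^-$ has exponent $3$ and $M_0\cong\mathbb{F}_3^2$. By Maschke's theorem, $M_0$ has a $P$-invariant complement $M_1$ in $M$.

Let $m\in M_1$ and $0\ne v_0\in M_0$. The stabilizer of $v_0+m$ has index at most $4$, and it lies in the stabilizer of $v_0$, which has index $4$. So the stabilizer of $v_0$ fixes $m$. The stabilizers of $v$ and $v+w$ generate $P$, and hence $P$ acts trivially on $M_1$.
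\end{proof}

Put $Z=\z(\Delta)$ and $Q=\Delta/Z$.

\begin{lem}\label{Structure}
We have $\Delta'\cap Z=1$, and one of the following holds:
\begin{enumerate}
\item $\Delta$ has a characteristic abelian subgroup $B$ of finite index with a regular character.
\item $Q$ is isomorphic to $A_5$, $S_5$ or $S_3\wr C_2$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{Bound}, the irreducible $F\Delta$-modules have dimension dividing $4$. An element of $\Delta'\cap Z$ acts on each of them as a scalar of determinant $1$, hence trivially. So $\Delta'\cap Z\le O_2(\Delta')=1$. Consequently $Q'\cong\Delta'$, and two elements of $\Delta$ commute whenever their images in $Q$ do. Thus $\z(Q)=1$. Also $(O_2(Q),Q)\le O_2(Q')=1$, so $O_2(Q)=1$. By Lemma~\ref{Restriction}, the irreducible modules of every subnormal subgroup of $Q$ have dimension dividing $4$.

Suppose that $Q$ has a component $K$, that is, a quasisimple subnormal subgroup. The determinant argument gives $\z(K)\le O_2(K)=1$, so Theorem~\ref{Known}(5) applies to $K$. The group $A_6$ has an irreducible module of dimension $8$. This excludes $A_6$ and, by Lemma~\ref{Restriction}, also $A_7$. If $K$ is of Lie type in characteristic $2$, the Steinberg module provides an irreducible module of dimension at least $|K|_2$. So $K\cong SL_2(4)\cong A_5$, and $K$ has an irreducible module $V$ of dimension $4$.

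Two components would give dimension $16$, so $K$ is normal. Let $C=C_Q(K)$, and let $W$ be an irreducible $FC$-module. Lemma~\ref{Restriction}, applied to the module $V\otimes W$ of $K\times C$, shows that $W$ is one-dimensional and $Q$-invariant. Hence $(C,Q)\le O_2(C)=1$, so $C\le\z(Q)=1$. Thus $Q$ is $A_5$ or $S_5$.

Suppose that $Q$ has no component. Then its Fitting subgroup $U$ contains its own centralizer. As $U$ has odd order, its irreducible modules have odd dimension, so $U$ is abelian. The group $P=Q/U$ acts faithfully on $\widehat U$, with orbit lengths dividing $4$ by Lemma~\ref{Restriction}. If there is a regular orbit, (1) holds with $B$ the preimage of $U$ in $\Delta$. Otherwise $P\cong D_8$ by Lemma~\ref{Orbits}. Since $C_U(P)\le\z(Q)=1$, we get $Q\cong\mathbb{F}_3^2\rtimes D_8\cong S_3\wr C_2$.
\end{proof}

We finish the proof of Theorem~\ref{Even} by treating these two cases.

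\emph{Case 1: Lemma~\ref{Structure}\textup{(1)} holds.} The subgroup $B$ is normal in $G$ and $*$-invariant. By Lemmas~\ref{Degrees} and~\ref{Induced}, either $[G:B]\le2$, which is condition (1), or $[G:B]=4$ and $V_\lambda$ is symplectic for every regular $\lambda$. Assume the latter. Every regular character lies in some $X_t$, and we claim that $X_t=\widehat B$ for some $t$.

If $[\Delta:B]\le2$, there are at most two subgroups $X_t$. The non-regular characters, if there are any, form a proper subgroup, namely the annihilator of the finite group $(B,\Delta)$. All these subgroups have odd index, and together they cover $\widehat B$. Three subgroups of index at least $3$ cannot cover a group, so the claim follows.

If $[\Delta:B]=4$, then $G=\Delta$. Let $\Gamma$ be the group of automorphisms of $\widehat B$ generated by $P=G/B$ and $*$. The claim says that $\Gamma=P$, so suppose that $|\Gamma|=8$. The fixed subgroup $C_{\widehat B}(\Gamma)=\bigcap_tX_t$ has finite odd index. Squaring is bijective on $\widehat B$, so averaging over $\Gamma$ gives $\widehat B=C_{\widehat B}(\Gamma)\times M$, with $M$ a finite faithful $\Gamma$-module of odd order. The regular $P$-orbits are $*$-invariant, and the other $P$-orbits have length at most $2$. So all $\Gamma$-orbits have length dividing $4$.

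By Lemma~\ref{Orbits}, $\Gamma\cong D_8$ and $M\cong\mathbb{F}_3^2$. The subgroup $P$ contains the center of $\Gamma$, so $*$ acts on $M$ as a reflection. It fixes some $1\ne\lambda\in M$, and the stabilizer of $\lambda$ in $\Gamma$ is $\GEN*$. Thus $\lambda$ is regular and lies in $X_1$. Then $\GEN{1,1}=1$ in $V_\lambda$, which is therefore not symplectic. This contradiction proves the claim.

Fix $t$ with $X_t=\widehat B$, and fix a regular $\lambda$. The form of Lemma~\ref{Induced} is alternating, so $tg^*g\notin B$ for all $g\in G$. It is also symmetric, so $z=t^*t\inv\in B$. Moreover $z^{-2}=z\inv tz^*t\inv\in N_t$. So $\GEN{N_t,z}$ is a finite $2$-subgroup of $B$, and factoring it out gives condition (2).

\emph{Case 2: Lemma~\ref{Structure}\textup{(2)} holds.} Now $Q$ has irreducible modules of dimension $4$. So $G=\Delta$ by \eqref{Bound}, and all these modules are symplectic for the involution induced on $Q$. We first show that the automorphism $\varphi:h\mapsto(h^*)\inv$ of $Q$ is trivial. Note that $\varphi^2=1$.

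If $Q$ is $A_5$ or $S_5$, then $\varphi$ is conjugation by some $w\in S_5$ with $w^2=1$. On the irreducible module $\{v\in F^5:\sum v_i=0\}$ the form is $\GEN{u,v}=\sum_iu_iv_{w(i)}$. Hence $\GEN{v,v}=\sum_{w(i)=i}v_i^2$. As $w$ has a fixed point, this vanishes identically only if $w=1$.

Let $Q=S_3\wr C_2$, with Fitting subgroup $U\cong C_3^2$. If $*$ does not invert $U$, it fixes some $1\ne\mu\in\widehat U$. An irreducible module lying over $\mu$ is the sum of four one-dimensional eigenspaces for $U$, and the $\mu$-eigenspace is orthogonal to the other three. So it is not isotropic, a contradiction. Therefore $\varphi$ is the identity on $U$. For $h\in Q$, the element $u=h\inv\varphi(h)$ then lies in $C_Q(U)=U$. Since $h=\varphi^2(h)=hu^2$, we get $u=1$.

Finally put $C=G/G'$ and $D=\{c\inv c^*:c\in C\}$. The group $D$ is finite, because $*$ is the identity on $A$. Let $V$ be an irreducible $FQ$-module of dimension $4$, and let $\lambda\in\widehat C$. The $FG$-module $V\otimes\lambda$ is self-dual, so $\lambda(z^*)=\lambda(z)$ for $z\in Z$. As $Q/Q'$ has exponent at most $2$, it follows that $\lambda(c^*)^2=\lambda(c)^2$, and hence $\lambda(c^*)=\lambda(c)$, for all $c\in C$. So $D$ is a $2$-group.

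The homomorphism $G\to Q\times C/D$ carries $*$ to $(h,c)\mapsto(h\inv,c)$. Its kernel embeds in $D$, because $G'\cap Z=1$. This gives condition (3), and Theorem~\ref{Even} is proved.

\section{Solvable units}\label{SecUnits}

In this section we prove Theorem~\ref{Units}, so $F$ is infinite, $p\neq2$ and $G$ is locally finite. Let $w_d$ be the group word defined like $\delta_d$, with group commutators in place of Lie brackets. The solvability identities are the laws $w_d=1$. For power series in $\xi$ we have
\begin{equation}\label{Leading}
u_i=1+\xi a_i+O(\xi^2)\quad\Longrightarrow\quad w_d(u_1,\dots,u_{2^d})=1+\xi^{2^d}\delta_d(a_1,\dots,a_{2^d})+O(\xi^{2^d+1}).
\end{equation}
Below, the $u_i$ are rational functions of $\xi$ with values in the group algebra of a finite subgroup. So if $w_d(u_1,\dots,u_{2^d})=1$ for infinitely many $\xi\in F$, then $\delta_d(a_1,\dots,a_{2^d})=0$. Also, if $N$ is a finite normal $p$-subgroup, the units of $FG$ that map to $1$ in $F[G/N]$ form a nilpotent group. So for sufficiency we may assume that $N=1$.

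(1) Suppose that the unitary group is solvable. As in \cite{GP}, we use the Cayley transforms $(1+\xi k)(1-\xi k)\inv=1+2\xi k+O(\xi^2)$ with $k\in FG^-$. They are unitary for almost all $\xi$, so \eqref{Leading} shows that $FG^-$ is Lie solvable.

Conversely, by Theorem~\ref{Odd} we may assume that $G$ satisfies condition (2) of that theorem with $t^*=t$. By Section~\ref{Suff}, $FG\subseteq M_2(FB)$ and $FG^-$ is commutative. An element $u$ of the derived subgroup of the unitary group has determinant $1$. Hence $u+u^*=u+u\inv=\tr(u)$ is a scalar matrix, and $2u=\tr(u)+(u-u^*)$. Such elements commute, so the unitary group is metabelian.

(2) If $FG^+$ is commutative, the symmetric units generate an abelian group. This gives sufficiency and the last statement.

Suppose that $w_{d+1}=1$ on the symmetric units. Let $r,s\in FG^+$, and let $0\ne\eta\in F$ be such that $v=1+\eta r$ is a unit. Then
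$$(v,1+\xi s)=1+\xi\eta\,v\inv[r,s]+O(\xi^2).$$
By \eqref{Leading}, $\delta_d$ vanishes on the span of all the elements $(1+\eta r)\inv[r,s]$. Since $F$ is infinite, this span contains the coefficients of their expansions in $\eta$, in particular $[r,s]$ and $r[r,s]$. Hence $FG^+$ is Lie solvable, and $\delta_d$ vanishes on the elements
$$r_1[r_2,s]+r_2[r_1,s]\qquad(r_1,r_2,s\in FG^+).$$
This is a multilinear $*$-identity $f$. It fails in $M_2(F)$ with the transposition, where the span of the displayed elements contains $\mathfrak{sl}_2(F)$.

Now extend $F$ to its algebraic closure and make the reductions at the beginning of Section~\ref{Nec}. If $*$ is not almost inner, then $FG$ is Lie solvable and we can take $N=G'$. Otherwise $E$ satisfies $f$, by Proposition~\ref{Model}. So every irreducible $E$-module has dimension $1$ or is symplectic of dimension $2$.

If $n=2$, then $\Delta$ is abelian, as in the proof of Lemma~\ref{Index2}. Apply Lemma~\ref{Induced} to the trivial character of $B=\Delta$. The Gram matrix obtained has entries $0$ and $1$, so the form is not alternating, a contradiction.

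Hence $n=1$, and $G=KA$, where $K$ is finite and $*$-invariant and $A$ consists of central symmetric elements. Every irreducible $FK$-module extends to $G$, by Lemma~\ref{Restriction}. So it has dimension $1$ or is symplectic of dimension $2$, and $FK^+$ acts on it by scalars. The subgroup $N=O_p(K)$ is normal in $G$ and $*$-invariant, and $F[K/N]$ is semisimple by Lemma~\ref{Sylow}. Therefore $F[K/N]^+$ is central in $F[K/N]$. Finally, $F[G/N]^+$ is spanned by the images of the elements $(k+k^*)a$ with $k\in K$ and $a\in A$, so it is commutative. This completes the proof of Theorem~\ref{Units}.

\end{document}
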